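\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Approximate majority on sparse expanders and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the approximate majority protocol of Angluin, Aspnes and Eisenstat, also called the undecided-state dynamics, each vertex of a graph holds one of two opinions or is blank. On the complete graph the protocol reaches consensus in $O(n\log n)$ interactions. We prove that it does so on every sufficiently good expander, including expanders of constant degree, from every configuration that is not entirely blank. For inputs without blanks, the worst case is $(5/2\pm\eps)n\log n$ interactions, and a randomly placed majority wins if its lead is at least $n^{1/2+\eps}$. Here $\eps$ tends to zero with the expansion parameter.

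We also determine the order of the consensus time on $G_{n,p}$ for all $p$ above the threshold for connectivity. Close to the threshold it is $n\log n\log\log n$.
\end{abstract}

\section{Introduction}
Suppose that each of $n$ agents holds the opinion $+1$, holds the opinion $-1$, or is in the \emph{blank} state $0$. In one \emph{interaction} of the approximate majority protocol \cite{AAE}, a random agent $v$ reads the state of another random agent $u$. If $v$ is blank it copies $u$, and if the two hold opposite opinions then $v$ becomes blank. Otherwise nothing happens. In terms of the configuration $\sigma\in\{-1,0,1\}^n$,
\begin{equation}\label{rule}
\sigma(v)\leftarrow\sgn(\sigma(u)+\sigma(v)).
\end{equation}
If $N_+,N_-,N_0$ count the agents in each state, then the \emph{lead} $N_+-N_-$ goes up or down by one with respective probabilities
\[
\frac{N_+(n-N_+)}{n(n-1)}\qquad\text{and}\qquad\frac{N_-(n-N_-)}{n(n-1)}.
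\]
The difference is $(N_+-N_-)N_0/(n(n-1))$, so the lead is a random walk biased away from zero. Angluin, Aspnes and Eisenstat \cite{AAE} proved that w.h.p.\ (with probability tending to 1 as $n\to\infty$) all agents agree after $O(n\log n)$ interactions, and that the initial majority wins if its lead is $\omega(\sqrt n\log n)$. See also Perron, Vasudevan and Vojnovi\'c \cite{PVV}. The complete graph is by now well understood, including with synchronous updates \cite{CGG} and with any number of opinions \cite{CMR}.

To run the protocol on a graph $G$, we choose $(u,v)$ uniformly from the ordered pairs of adjacent vertices. Much less is known here. Mertzios, Nikoletseas, Raptopoulos and Spirakis \cite{MNRS} showed that a randomly placed majority wins with probability at least $1/2$ on any connected graph. They also gave graphs on which a well placed minority wins, and graphs on which consensus takes exponential time. Becchetti, Clementi, Natale, Pasquale and Silvestri \cite{BCN}, working with synchronous updates, handled regular expanders by changing the protocol so that nearly uniform samples are fetched by random walks. They listed the study of the dynamics on other classes of graphs as an open problem. Other majority protocols are known to work on regular expanders, at a higher cost. Rybicki, Solnerzik, Stietel and Vacus \cite{RSSV} obtain $O(n\log^2n)$ interactions with $O(\log n)$ states, and $O(D^{-1}n^2\log n)$ interactions with four states when the lead is $D$. (Their protocols never err.) For the rule \eqref{rule} on expanders of bounded degree, we know of no earlier polynomial bound on the consensus time from a balanced start.

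The obstacle is that a spectral parameter $\lambda$ determines the drift of the lead only up to an error which, for fixed $\lambda$, swamps the main term whenever the lead is $o(n)$. The same obstacle appears for two-sample voting. There Cooper, Els\"asser, Radzik, Rivera and Shiraga \cite{CERRS} assume a lead of order $\lambda^2n$, and Shimizu and Shiraga \cite{SS} allow an arbitrary start when $\lambda=O(n^{-1/4})$, which forces degrees of order at least $\sqrt n$.

In this paper we allow an arbitrary start with $\lambda$ a constant. Let $A$ be the adjacency matrix of $G$ and let $J$ be the all-ones matrix. We call $G$ a \emph{$\lambda$-expander} if, for some $d>0$, all degrees lie in $(1\pm\lambda)d$ and $A/d-J/n$ has operator norm at most $\lambda$. For a $d$-regular graph this says that all eigenvalues but the first have absolute value at most $\lambda d$. A random regular graph of large constant degree has this property w.h.p.\ \cite{Fr}.

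Let $\tau$ be the number of interactions until all vertices hold the same opinion. A \emph{random placement with lead $D$} is a uniformly random configuration with no blanks and with lead $D$.

\begin{theorem}\label{th1}
For every $0<\eps<1/10$ there are $\lambda,c>0$ such that the following hold on every $\lambda$-expander with $n$ vertices, for $n$ sufficiently large.
\begin{enumerate}[(a)]
\item From any configuration that is not entirely blank, $\tau\le6n\log n$ with probability at least $1-n^{-c}$. If at most half of the vertices are blank, then $6$ can be replaced by $5/2+\eps$.
\item From a random placement with lead $0$ or $1$, $\tau\ge(5/2-\eps)n\log n$ with probability at least $1-n^{-c}$.
\item From a random placement with lead at least $n^{1/2+\eps}$, or from any configuration with lead at least $\eps n$, the opinion $+1$ wins with probability at least $1-\exp(-n^c)$.
\end{enumerate}
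\end{theorem}

This covers $G_{n,p}$ when $np/\log n\to\infty$. For smaller $p$ there are vertices of low degree. These seldom interact, and they delay consensus.

\begin{theorem}\label{th2}
Let $np=\log n+\omega$ with $\omega\to\infty$, and let $t^*=np\log(np/\omega)$. Then w.h.p.\ $G_{n,p}$ is such that each of the following holds with probability $1-o(1)$.
\begin{enumerate}[(a)]
\item From any configuration that is not entirely blank, $\tau=O(nt^*)$.
\item From a random placement with lead $0$ or $1$, $\tau\ge nt^*/3$.
\item From a random placement with lead at least $n^{1/2+\eps}$, where $\eps>0$ is fixed, $+1$ wins.
\end{enumerate}
\end{theorem}

Here $t^*=\Theta(\log n)$ if $\omega=\Omega(\log n)$, and $t^*=\Theta(\log n\log\log n)$ if $\omega\le(\log n)^{1/2}$.

The main step of the proof is Lemma \ref{infl}. It says that, until the symmetry is broken, raising the state of a typical vertex raises the expected lead after $tn$ interactions by about $e^{t/3}$. Since \eqref{rule} is monotone, this effect is a sum of non-negative terms, and so the spectral errors become relative errors. The difficulty is that the disturbance is carried by a small set, which might sit entirely among vertices with atypical neighborhoods. Lemma \ref{corr} constructs a correction term that pays in advance for all visits to such vertices.

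\begin{Remark}
The value of $\lambda$ given by the proof is very small, and we have not tried to optimize it. Some restriction is needed, since a constant spectral gap alone allows exponential time (Remark \ref{slow}). The exponent $1/2$ in Theorem \ref{th1}(c) cannot be lowered even on the complete graph \cite{PVV}. We do not prove that the factor $n^\eps$ can be removed.
\end{Remark}

\section{Notation}
Let $Q=A/d$, where $d=np$ in the case of $G_{n,p}$. Let $q(v)=\sum_uQ(v,u)$ and $Q(S,S')=\sum_{u\in S,v\in S'}Q(u,v)$. For $f:[n]\to\mathbb R$ we let $\av f=n^{-1}\sum_vf(v)$ and $\|f\|=\av{f^2}^{1/2}$. We write $a_+=\max\{a,0\}$. Sections \ref{dens} and \ref{secinfl} use only the properties
\begin{equation}\label{hyp}
\|Qf-\av f\|\le\lambda\|f\|\quad\text{for all }f,\qquad\text{and}\qquad\max_vq(v)\le6.
\end{equation}
Given $\eps$, we choose a constant $\rho>0$ sufficiently small, then a constant $\lambda>0$ sufficiently small, and then take $n$ large. The constants in $O(\cdot)$ are absolute. Those in $\Omega(\cdot)$ may depend on $\eps,\rho,\lambda$.

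We work in continuous time. Each ordered adjacent pair $a=(u,v)$, called an \emph{arrow}, rings at rate $1/d$. When it rings, $\sigma$ is replaced by the configuration $\sigma^a$ given by \eqref{rule}. The total rate is $n\av q\in(1\pm\lambda)n$. So for $t\ge1$ the number of interactions by time $t$ lies in $(1\pm2\lambda)nt$ with probability $1-e^{-\Omega(n)}$. The process is denoted $\sigma_t$, its generator $L$, and its semigroup $P_t$. For a function $f(\sigma,w)$ of a configuration and a vertex, $L$ and $P_t$ act on $\sigma$, and $Q$ acts on $w$.

Let $x$ and $y$ be the fractions of vertices in states $+1$ and $-1$. We define the following functions of $\sigma$:
\[
s=x+y,\qquad\mu=x-y,\qquad X=Q\one_{\{\sigma=1\}},\qquad Y=Q\one_{\{\sigma=-1\}}.
\]
Thus the state of $w$ goes up by one at rate $X(w)$ and down by one at rate $Y(w)$, whenever such a move is possible. We measure how atypical the neighborhood of $w$ is by
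\[
\beta(\sigma,w)=|q(w)-1|+2|X(w)-x|+2|Y(w)-y|.
\]
By \eqref{hyp}, for every $\sigma$,
\begin{equation}\label{beta}
\|\beta(\sigma,\cdot)\|\le5\lambda\qquad\text{and}\qquad\max_w\beta(\sigma,w)\le20.
\end{equation}

\paragraph{Martingale bounds} If a martingale $M$ has $M_0=0$, jumps of size at most $b$, and predictable quadratic variation at most $V$ on $[0,T]$, then \cite{vdG}
\begin{equation}\label{free}
\Pr\Big(\sup_{t\le T}|M_t|\ge a\Big)\le2\exp\left(-\frac{a^2}{2(V+ab)}\right).
\end{equation}
If a function $f$ of a uniformly random permutation of $[n]$ changes by at most $b$ under any transposition, then \cite{McD}
\begin{equation}\label{perm}
\Pr(|f-\E f|\ge a)\le2\exp\left(-\frac{a^2}{2nb^2}\right).
\end{equation}

\section{Random Graph Properties}
Let $S_0=\{v:q(v)\le1/1000\}$. This set is empty in a $\lambda$-expander. In $G_{n,p}$ its members are far from each other and from short cycles. Frieze and Pegden \cite{FP} use this kind of separation to compare the Moran process with a biased random walk, and Lemma \ref{start} below makes a comparison of the same kind.

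\begin{lemma}\label{gnp}
Let $p,t^*$ be as in Theorem \ref{th2} and let $\ell=\lfloor\log n/(10\log np)\rfloor$. Then w.h.p.\ $G_{n,p}$ has the following properties.
\begin{enumerate}[(a)]
\item It satisfies \eqref{hyp}, for any fixed $\lambda>0$.
\item $|S_0|\le n^{1/100}$, and $S_0=\emptyset$ if $np\ge2\log n$.
\item For $v\in S_0$, the ball of radius $\ell$ about $v$ induces a tree and contains no other member of $S_0$.
\item $\sum_ve^{-2t^*q(v)}=o(1)$. In particular there is no isolated vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

By (b) and (c), $S_0$ is an independent set and no vertex has two neighbors in it. Also \eqref{hyp} gives $Q(S,S)\le(\lambda+|S|/n)|S|$. So for the graphs of both theorems,
\begin{equation}\label{small}
Q(S,S)+2Q(S,S_0)\le3\rho|S|\qquad\text{if }S\cap S_0=\emptyset\text{ and }|S|\le\rho n.
\end{equation}

\section{The densities}\label{dens}
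We first record what the differential equation method (see \cite{DN}) gives.

\begin{lemma}\label{ode}
Let $\delta\in\{\rho,\rho/10\}$. There is a constant $T_\delta$ such that each of the following holds with probability $1-e^{-\Omega(n)}$, uniformly in $\sigma_0$.
\begin{enumerate}[(a)]
\item If $s(\sigma_0)\ge\delta$ then $s(\sigma_{T_\delta})\ge1/2$.
\item If $s(\sigma_0)\ge a$, where $1/5\le a\le1/2$, then $s(\sigma_t)>a-1/20$ for all $t\le n$.
\item If $\mu(\sigma_0)\ge2\delta$ then $\mu(\sigma_t)\ge\delta$ for all $t\le n$, and $x(\sigma_t)\ge1-\delta$ for $T_\delta\le t\le n$. The same holds with the opinions exchanged.
\end{enumerate}
This remains true if we suppress or add transitions, at total rate $O(1)$, that alter at most two vertices each.
\end{lemma}
\begin{proof}
We have $Lx=\av{\one_{\{\sigma=0\}}X}-\av{\one_{\{\sigma=1\}}Y}=x(1-s)-xy+O(\lambda)$ by \eqref{hyp}, and similarly for $y$. Therefore
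\begin{equation}\label{drift}
Ls=s-\tfrac32s^2+\tfrac12\mu^2+O(\lambda),\qquad L\mu=(1-s)\mu+O(\lambda).
\end{equation}
Suppressed or added transitions contribute $O(1/n)$, which we absorb in the error terms.

Consider the differential equations obtained by dropping the error terms. They preserve the triangle $|\mu|\le s\le1$. As $s'\ge s(1-3s/2)$, we have $s(t)\ge\min\{s(0),2/3\}$. If $\mu(0)>0$ then $\mu$ is non-decreasing, and $h=\mu^2/s\le x$ satisfies $h'=h(1-s/2-h/2)\ge h(1-h)/2$. So we can choose $T_\delta$ such that, for all $t\ge T_\delta$, we have $s(t)\ge3/5$ if $s(0)\ge\delta$, and $x(t)\ge1-\delta/2$ if $\mu(0)\ge2\delta$.

The martingale parts of $s$ and $\mu$ have jumps $O(1/n)$ at rate $O(n)$. By \eqref{free} and Gronwall's inequality, if $\lambda$ is small then with probability $1-e^{-\Omega(n)}$ both $s$ and $\mu$ stay within $\delta/2$ of the solution on $[0,2T_\delta]$. In each case the hypothesis then holds again at time $T_\delta$. We restart at the multiples of $T_\delta$ and take a union bound.
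\end{proof}

\section{The influence of one vertex}\label{secinfl}
\subsection{A marked process}
Let $\cE=\{(\sigma,w):\sigma(w)\ne1\}$. For $(\sigma,w)\in\cE$, let $\sigma+e_w$ be obtained from $\sigma$ by raising $\sigma(w)$ by one, and let
\[
\nabla f(\sigma,w)=f(\sigma+e_w)-f(\sigma).
\]
We represent $\nabla P_tf$ by following one marked vertex, in the manner of the Helffer--Sj\"ostrand representation \cite{HS}.

Fix $(\sigma,w)\in\cE$. For a neighbor $u$ of $w$, let $\chi(u)=1$ if $\sigma(u)+\sigma(w)\in\{-1,0\}$, and $\chi(u)=0$ otherwise. Raising $\sigma(w)$ raises $\sgn(\sigma(u)+\sigma(w))$ by exactly $\chi(u)$. Hence, for an arrow $a$,
\begin{equation}\label{cases}
f((\sigma+e_w)^a)-f(\sigma^a)=
\begin{cases}
\nabla f(\sigma^a,w)&\text{if $a$ does not meet $w$},\\
\chi(u)\nabla f(\sigma^a,w)&\text{if }a=(u,w),\\
\nabla f(\sigma^a,w)+\chi(u)\nabla f(\sigma^a+e_w,u)&\text{if }a=(w,u).
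\end{cases}
\end{equation}
Terms with $\chi(u)=0$ are read as zero. The \emph{marked process} $(\eta_t,w_t)$ on $\cE$ has the following transitions from $(\sigma,w)$, each at rate $1/d$.
\begin{enumerate}[(i)]
\item To $(\sigma^a,w)$, for every arrow $a$ except the arrows $(u,w)$ with $\chi(u)=0$.
\item To $(\sigma^a+e_w,u)$, for every arrow $a=(w,u)$ with $\chi(u)=1$.
\end{enumerate}
The omitted transitions in (i) and the transitions in (ii) have total rate $q(w)\le6$. So Lemma \ref{ode} and \eqref{drift} apply to $\eta_t$.

Let $\cM$ be the generator of the marked process, and let $g(\sigma,w)=\sum_uQ(w,u)(2\chi(u)-1)$. Summing \eqref{cases} over the arrows gives $\nabla Lf=(\cM+g)\nabla f$. Consequently,
\begin{equation}\label{FK}
Z_r\,\nabla P_{t-r}f(\eta_r,w_r),\quad0\le r\le t,\quad\text{is a martingale, where }Z_r=\exp\int_0^rg(\eta_{r'},w_{r'})\,dr'.
\end{equation}
Now $g=q(w)-2X(w)$ if $\sigma(w)=0$, and $g=q(w)-2Y(w)$ if $\sigma(w)=-1$. Thus
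\begin{equation}\label{g}
|g|\le6\qquad\text{and}\qquad|g-(1-s)|\le\beta+|\mu|.
\end{equation}

\subsection{Atypical neighborhoods}
For a function $f(\sigma,w)$, let $\Lambda_f$ be the matrix whose $(w,z)$ entry is the maximum of $|f(\sigma,w)-f(\sigma',w)|$ over all $\sigma,\sigma'$ that differ only at $z$. Inequalities between matrices are entrywise.

\begin{lemma}\label{corr}
There is a function $H:\{-1,0,1\}^n\times[n]\to[0,n^\rho]$ such that
\begin{enumerate}[(a)]
\item $\|H(\sigma,\cdot)\|\le\rho$ for all $\sigma$;
\item $LH+QH+\beta\le H/4+\rho$;
\item the entries of $\Lambda_H$ are at most $\rho$, and its row sums are at most $n^{1/10}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_t$ solve
\begin{equation}\label{Heq}
\dot H_t=LH_t-H_t/4+\beta+(QH_t-\rho/2)_+,\qquad H_0=0.
\end{equation}
This is a finite system with a Lipschitz right hand side, so it has a unique solution for all $t\ge0$. It satisfies
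\begin{equation}\label{duh}
H_t=\int_0^te^{-r/4}P_r\big[\beta+(QH_{t-r}-\rho/2)_+\big]\,dr\ge0.
\end{equation}
We take $H=H_{t_0}$, where $t_0=(\log n)/200$. Let $\|f\|_*=\max_\sigma\|f(\sigma,\cdot)\|$. Then $P_r$ is a contraction for both $\|\cdot\|_*$ and $\|\cdot\|_\infty$, and $\|f\|_\infty\le\sqrt n\|f\|_*$.

\medskip\noindent{\bf Part (a).} If $\|H_t\|_*\le\rho/2$ then $(QH_t-\rho/2)_+\le|QH_t-\av{H_t}|$, and this has $\|\cdot\|_*$-norm at most $\lambda$. So, up to the first time that $\|H_t\|_*$ reaches $\rho/2$, equations \eqref{beta} and \eqref{duh} give $\|H_t\|_*\le24\lambda<\rho/2$. By continuity there is no such time, and $\|H_t\|_*\le24\lambda$ for all $t$.

\medskip\noindent{\bf Part (b) and the bound $H\le n^\rho$.} Let $I_t$ be the indicator of $QH_t>\rho/2$. Then $\|I_t\|_*\le2\|QH_t\|_*/\rho\le96\lambda/\rho$. Writing $Qf=\av f+(Qf-\av f)$, we see that
\[
\|I_tQf\|_*\le\xi\|f\|_*,\quad\text{where }\xi=100\lambda/\rho,\qquad\text{and}\qquad\|I_tQf\|_\infty\le6\|f\|_\infty.
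\]
The derivative $\dot H_t$ is locally Lipschitz in $t$, and $\dot H_0=\beta$. For almost every $t$ it satisfies the linear equation $\ddot H_t=(L-1/4)\dot H_t+I_tQ\dot H_t$. Iterating this gives $\dot H_t=e^{-t/4}\sum_{j\ge0}f_{j,t}$, where
\[
f_{0,t}=P_t\beta,\qquad f_{j+1,t}=\int_0^tP_{t-r}[I_rQf_{j,r}]\,dr.
\]
Let $\alpha=\min\{\rho,1/1000\}$. Estimating $f_{j,t}$ in each of the two norms and taking a weighted geometric mean,
\[
\|f_{j,t}\|_\infty\le20\,\frac{t^j}{j!}\min\{6^j,\sqrt n\,\xi^j\}\le20n^{\alpha/2}\,\frac{(6\xi^\alpha t)^j}{j!}.
\]
We choose $\lambda$ so that $6\xi^\alpha\le1/20$. Then $\|\dot H_t\|_\infty\le20n^{\alpha/2}e^{-t/5}$. Integrating gives $H\le100n^{\alpha/2}\le n^\rho$. Also $\|\dot H_{t_0}\|_\infty\le20n^{-1/2000}\le\rho/2$, so (b) follows from \eqref{Heq}.

\medskip\noindent{\bf Part (c).} Run two copies of the protocol with the same arrows, from configurations that differ only at $z$. They can differ at $v$ at time $r$ only if a chain of arrows from $z$ to $v$ has rung in order. The expected number of such chains is $e^{rQ}(v,z)$. Hence $\Lambda_{P_rf}\le\Lambda_fe^{rQ}$.

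Let $\tilde Q=Q+J/n$. Then $\Lambda_\beta\le4\tilde Q$, and \eqref{duh} gives
\[
\Lambda_{H_t}\le\int_0^te^{-r/4}\big(4\tilde Q+\tilde Q\Lambda_{H_{t-r}}\big)e^{r\tilde Q}\,dr.
\]
All the matrices here are non-negative. So, by iteration, $\Lambda_{H_t}$ is at most the solution of the corresponding equation, that is,
\begin{equation}\label{Lam}
\Lambda_{H_t}\le4\int_0^te^{-r/4}\tilde Qe^{2r\tilde Q}\,dr.
\end{equation}
The row sums of $\tilde Q$ are at most 7, so those of $\Lambda_H$ are at most $2e^{14t_0}\le n^{1/10}$.

For the entries, let $R=Q-J/n$. This symmetric matrix has operator norm at most $\lambda$ and absolute row sums at most 7. From
\[
\tilde Q^j=R^j+\sum_{i=0}^{j-1}\tilde Q^i(2J/n)R^{j-1-i}
\]
we see that the entries of $\tilde Q^j$ are at most $\lambda^j+2j7^{j-1}/n\le\lambda^j+9^j/n$. So the entries of $\tilde Qe^{2r\tilde Q}$ are at most $\lambda e^{2\lambda r}+9e^{18r}/n$. By \eqref{Lam}, those of $\Lambda_H$ are at most $20\lambda+2e^{18t_0}/n\le\rho$.
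\end{proof}

We use $H$ to build approximate eigenfunctions of $\cM+g$. Since $H\ge0$ and a transition of type (ii) alters at most two vertices, Lemma \ref{corr}(b),(c) give
\begin{equation}\label{MH}
(\cM+g)H\le LH+QH+12\rho\le H/4-\beta+13\rho.
\end{equation}
Let $\kappa=s^{-2/3}$, and suppose that $s\ge1/8$ and $|\mu|\le3\rho$. Then $1\le\kappa\le4$. By \eqref{drift} and Taylor's formula, $\cM\kappa=(s-2/3)\kappa+O(\rho)$. With \eqref{g}, this gives
\begin{equation}\label{Mk}
|(\cM+g)\kappa-\kappa/3|\le4\beta+O(\rho).
\end{equation}
Put $V_\pm=\kappa\pm4H$ and $\gamma_\pm=1/3\pm C\rho$, where $C$ is a large absolute constant. When we combine \eqref{MH} and \eqref{Mk}, the terms in $\beta$ cancel. Since $\gamma_\pm\ge1/4$ and $\kappa\ge1$, we obtain
\begin{equation}\label{eig}
(\cM+g)V_+\le\gamma_+V_+\quad\text{and}\quad(\cM+g)V_-\ge\gamma_-V_-\qquad\text{when }s\ge1/8,\ |\mu|\le3\rho.
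\end{equation}

\subsection{Growth of the influence}
Define a truncated lead and a bump function by
\[
F=\max\{-\rho,\min\{\mu,\rho\}\},\qquad B=(\rho/2-|\mu|)_+,
\]
and let $F_t=P_tF$ and $B_t=P_tB$. Since $\nabla F\ge0$, \eqref{FK} shows that $\nabla F_t\ge0$.

\begin{lemma}\label{infl}
Let $0\le t\le2\log n$ and $(\sigma,w)\in\cE$.
\begin{enumerate}[(a)]
\item If $s(\sigma)\ge1/5$, then $\nabla F_t(\sigma,w)$ and $|\nabla B_t(\sigma,w)|$ are at most $9n^{\rho-1}e^{\gamma_+t}$.
\item If $s(\sigma)\ge3/10$, then
\[
n\nabla F_t(\sigma,w)\ge e^{\gamma_-t}\big((1-4H(\sigma,w))B_t(\sigma)-n^{-1/10}\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Start the marked process at $(\sigma,w)$. Let $s_0=1/5$ in (a) and $s_0=3/10$ in (b). Let $\theta$ be the first time that $s(\eta_r)\le s_0-1/20$ or $|\mu(\eta_r)|>3\rho$. Then \eqref{eig} applies before time $\theta$, so $e^{-\gamma_+r}Z_rV_+(\eta_r,w_r)$, stopped at $\theta$, is a supermartingale. As $V_+\ge1$ and $V_+(\sigma,w)\le8n^\rho$,
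\begin{equation}\label{mass}
\E[Z_r;\,r<\theta]\le8n^\rho e^{\gamma_+r}.
\end{equation}

Next we show that stopping costs almost nothing. By Lemma \ref{ode}(b), the probability that $s$ falls to $s_0-1/20$ by time $t$ is $e^{-\Omega(n)}$. If instead $|\mu(\eta_\theta)|>3\rho$, then Lemma \ref{ode}(c) with $\delta=\rho$ applies to the protocol started from either $\eta_\theta$ or $\eta_\theta+e_{w_\theta}$. Except with probability $e^{-\Omega(n)}$, both runs have $B=0$ and the same value of $F$ at time $t-\theta$. Since $Z_r\le n^{12}$ for $r\le t$,
\begin{equation}\label{exit}
\E\big[Z_\theta\big(\nabla F_{t-\theta}+|\nabla B_{t-\theta}|+B_{t-\theta}\big)(\eta_\theta,w_\theta);\,\theta\le t\big]=e^{-\Omega(n)}.
\end{equation}

\medskip\noindent{\bf Part (a).} Stop the martingale \eqref{FK} at $\min\{t,\theta\}$. We have $|\nabla F|,|\nabla B|\le1/n$, so \eqref{mass} and \eqref{exit} give the result.

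\medskip\noindent{\bf Part (b).} Let $U_r(\sigma,w)=V_-(\sigma,w)B_r(\sigma)$. We claim that
\begin{equation}\label{sub}
(\cM+g-\gamma_-)U_r-\dot U_r\ge-n^{-1/5}\qquad\text{when }s\ge1/4,\ |\mu|\le3\rho,\ r\le2\log n.
\end{equation}
The left hand side equals
\[
B_r\,(\cM+g-\gamma_-)V_-+\big[\cM(V_-B_r)-B_r\,\cM V_--V_-\,LB_r\big].
\]
The first term is non-negative by \eqref{eig}. By part (a), any one transition of either process changes $B_r$ by at most $18n^{\rho-1+2\gamma_+}\le n^{-0.32}$. A transition of type (i) contributes to the bracket $1/d$ times the product of the changes in $V_-$ and $B_r$. By Lemma \ref{corr}(c), these contributions have total absolute value at most
\[
n^{-0.32}\sum_zq(z)\big(4\Lambda_H(w,z)+O(1/n)\big)=O(n^{-0.22}).
\]
The omitted transitions and those of type (ii) have total rate at most 6, so they contribute $O(n^{\rho-0.32})$. This proves \eqref{sub}.

Now apply Dynkin's formula to $e^{-\gamma_-r}Z_rU_{t-r}(\eta_r,w_r)$ up to time $\min\{t,\theta\}$. By \eqref{sub}, \eqref{exit} and $|V_-|=O(n^\rho)$,
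\[
U_t(\sigma,w)\le e^{-\gamma_-t}\E[Z_tU_0(\eta_t,w_t);\,t<\theta]+n^{-1/5}\int_0^te^{-\gamma_-r}\E[Z_r;\,r<\theta]\,dr+e^{-\Omega(n)}.
\]
By \eqref{mass}, the last two terms total at most $n^{-1/5+O(\rho)}\le n^{-1/10}$. Before time $\theta$ we have $U_0\le4B\le n\nabla F$, because $\nabla F=1/n$ wherever $B>0$. So by \eqref{FK} the first term is at most $e^{-\gamma_-t}n\nabla F_t(\sigma,w)$. Finally $U_t\ge(1-4H)B_t$, as $\kappa\ge1$.
\end{proof}

\subsection{Breaking the symmetry}
Let $T_\pm=(3/2\pm\eps/2)\log n$. A bounded function cannot have many large influences, and this forces the process to leave the balanced region.

\begin{lemma}\label{break}
If $s(\sigma_0)\ge1/2$ then $\Pr(|\mu(\sigma_{T_+})|\le\rho/4)\le n^{-\eps/10}$.
\end{lemma}
\begin{proof}
Write $T=T_+$. Let $\nu(\sigma,w)=X(w)\one_{\{\sigma(w)\ne1\}}$ be the rate at which $w$ moves up, so that $\av\nu\le2$. If $s\ge3/10$ and $|\mu|\le3\rho$, then $0.14\le x\le0.52$. So \eqref{hyp} and Lemma \ref{corr}(a) give
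\[
\av{\nu(1-4H)}\ge x(1-x)-\lambda-24\rho\ge1/10.
\]
By Lemma \ref{infl}(b), for $t\le T$,
\begin{equation}\label{total}
\sum_w\nu(\sigma,w)\nabla F_t(\sigma,w)\ge e^{\gamma_-t}\big(B_t(\sigma)/10-2n^{-1/10}\big).
\end{equation}
This also holds if $|\mu|>3\rho$, since then $B_t(\sigma)=e^{-\Omega(n)}$ and the right hand side is negative.

The variance of $F(\sigma_T)$ is the expected quadratic variation of the martingale $F_{T-r}(\sigma_r)$. We keep only the upward moves during $[0,1]$ and apply Cauchy--Schwarz:
\[
1\ge\int_0^1\E\sum_w\nu(\sigma_r,w)\nabla F_{T-r}(\sigma_r,w)^2\,dr\ge\frac1{2n}\int_0^1\Big(\E\sum_w\nu(\sigma_r,w)\nabla F_{T-r}(\sigma_r,w)\Big)^2dr.
\]
So for some $r\in[0,1]$ the last expectation is at most $\sqrt{2n}$. We have $\E B_{T-r}(\sigma_r)=B_T(\sigma_0)$, and $s(\sigma_r)\ge3/10$ with probability $1-e^{-\Omega(n)}$. Taking expectations in \eqref{total} therefore gives
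\[
B_T(\sigma_0)=O\big(\sqrt n\,e^{-\gamma_-T}+n^{-1/10}\big)=O(n^{-\eps/8}).
\]
As $B\ge\rho/4$ when $|\mu|\le\rho/4$, Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{place}
Let $\sigma_0$ be a random placement with lead $D$. Each of the following holds with probability at least $1-\exp(-n^{\eps/5})$.
\begin{enumerate}[(a)]
\item If $D\in\{0,1\}$ then $|\mu(\sigma_{T_-})|\le\rho/10$.
\item If $D\ge n^{1/2+\eps}$ then $\mu(\sigma_{T_-})\ge\rho/5$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $T=T_-$. Let $\E_k$ and $\Pr_k$ refer to a random placement with $k$ vertices in state $+1$, and let $m_k=\E_kF(\sigma_T)$. By Lemma \ref{infl}(a), $\nabla F_t\le b:=n^{-1/2-\eps/8}$ when $t\le T$ and $s\ge1/5$.

A transposition changes $F_T(\sigma_0)$ by at most $4b$. Until $s$ falls below $2/5$, the martingale $F_{T-r}(\sigma_r)$ has jumps at most $b$ and predictable quadratic variation at most $2nTb^2$. So \eqref{perm}, \eqref{free} and Lemma \ref{ode}(b) give
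\begin{equation}\label{conc}
\Pr_k\big(|F(\sigma_T)-m_k|\ge\rho/20\big)\le\exp(-n^{\eps/5}).
\end{equation}

We pass from $k$ to $k+1$ by raising a uniformly random vertex in state $-1$ twice. Hence $0\le m_{k+1}-m_k\le2b$. By symmetry $m_{n-k}=-m_k$, and so $0\le m_{\lceil n/2\rceil}\le b$. With \eqref{conc}, this proves (a).

Suppose now that $n/2\le k\le3n/4$ and $m_k\le\rho/4$. Then \eqref{conc} gives $\E_kB_T(\sigma_0)=\E_kB(\sigma_T)\ge\rho/6$. For every $\sigma_0$, the average of $4H(\sigma_0,w)$ over the $n-k$ vertices in state $-1$ is at most $16\rho\le1/2$. We apply Lemma \ref{infl}(b) to the first of the two raises, and $\nabla F_T\ge0$ to the second:
\[
m_{k+1}-m_k\ge n^{-1}e^{\gamma_-T}\big(\rho/12-n^{-1/10}\big)\ge n^{-1/2-\eps/4}.
\]
Since $m_k$ is non-decreasing, it follows that $m_k>\rho/4$ for all $k\ge(n+n^{1/2+\eps})/2$. Now (b) follows from \eqref{conc}.
\end{proof}

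\section{Consensus}
From now on $G$ is either a $\lambda$-expander or a graph with the properties in Lemma \ref{gnp}. We refer to the second case as $G_{n,p}$. Note that $\log n\le t^*=O(\log n\log\log n)$.

\subsection{Few opinions}
\begin{lemma}\label{start}
Suppose that $\sigma_0$ is not entirely blank. On a $\lambda$-expander, $s$ reaches $\rho$ by time $3\log n$ with probability at least $1-n^{-1/10}$. On $G_{n,p}$, it does so by time $O(t^*)$ with probability $1-o(1)$.
\end{lemma}
\begin{proof}
Let $S$ be the set of non-blank vertices outside $S_0$, and let $k=|S|$. Let $q_0=1-\lambda$ for an expander and $q_0=1/1000$ for $G_{n,p}$. While $k\le\rho n$, \eqref{small} shows that $k$ decreases at rate at most $Q(S,S\cup S_0)\le3\rho k$. It increases at rate at least $q_0k-Q(S,S\cup S_0)\ge0.9q_0k$. If we kill the process when $k$ leaves $[1,\rho n]$, then the drift of $1/k$ is at most
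\[
-\frac{0.9q_0}{k+1}+\frac{6\rho}{k}\le-\frac{0.4q_0}{k}.
\]
So $k$ stays in $[1,\rho n]$ for time $t$ with probability at most $ne^{-0.4q_0t}$. On an expander $k$ cannot reach 0, and we are done.

On $G_{n,p}$, the jump from $k=1$ is downward with probability $O(1/d)$. By comparison with Gambler's Ruin, from $k\ge2$ the walk reaches 1 before exceeding $\rho n$ with probability at most $1/2$. So from any $k\ge1$ it leaves $[1,\rho n]$ at 0 with probability $O(1/d)=o(1)$. If $k=0$ initially, then some $v\in S_0$ is non-blank, and its neighbors are all blank and outside $S_0$. Then $k$ increases at rate at least $q(v)$, and by Lemma \ref{gnp}(d) it does so by time $2t^*$ with probability $1-o(1)$.
\end{proof}

\subsection{Extinction of the minority}
\begin{lemma}\label{finish}
Suppose that $\mu(\sigma_0)\ge\rho/5$.
\begin{enumerate}[(a)]
\item On a $\lambda$-expander, all vertices are in state $+1$ by time $(1+\eps/3)\log n$ with probability at least $1-n^{-\eps/6}$, and by time $n$ with probability $1-e^{-\Omega(n)}$.
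\item On $G_{n,p}$, all vertices are in state $+1$ by time $O(t^*)$ with probability $1-o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restart the clock at time $T_{\rho/10}$, and let $\zeta$ be the first time from then on that $x<1-\rho$. By Lemma \ref{ode}(c), $\Pr(\zeta\le n/2)=e^{-\Omega(n)}$.

Let $K=\rho^{-1/2}$. Let $\phi(v)=0,1,K$ according as $\sigma(v)=1,0,-1$, and let $W=\{v:\sigma(v)\ne1\}$. As $X=q-Q\one_W$ and $Y\le Q\one_W$,
\begin{equation}\label{phi}
L\phi(v)\le
\begin{cases}
Y(v)&\text{if }\sigma(v)=1,\\
-q(v)+KQ\one_W(v)&\text{if }\sigma(v)=0,\\
-(K-1)q(v)+KQ\one_W(v)&\text{if }\sigma(v)=-1.
\end{cases}
\end{equation}
We have $\sum_vY(v)=\sum_{\sigma(v)=-1}q(v)$. Before time $\zeta$, \eqref{small} gives $Q(W,W)\le3\rho|W\setminus S_0|\le3000\rho\sum_vq(v)\phi(v)$. Let $z_t(v)$ be the expectation of $\phi(v)\one_{\{t<\zeta\}}$ at time $t$, and let $N_t=\sum_vz_t(v)$. Killing at $\zeta$ can only decrease these quantities. So \eqref{phi} gives
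\begin{align}
\dot N_t&\le-(1-O(\sqrt\rho))\sum_vq(v)z_t(v),\label{N}\\
\dot z_t(v)&\le-q(v)z_t(v)/2+KQz_t(v).\label{z}
\end{align}
For $t\le n/2$, the probability that $W\ne\emptyset$ at time $t$ is at most $N_t+e^{-\Omega(n)}$.

\medskip\noindent{\bf Case 1: $G$ is a $\lambda$-expander.}\\
By \eqref{N}, $N_t\le Kne^{-(1-O(\sqrt\rho))t}$. Taking $t=(1+\eps/4)\log n$ and $t=n/2$ proves (a).

\medskip\noindent{\bf Case 2: $G=G_{n,p}$.}\\
Now \eqref{N} gives
\begin{equation}\label{N2}
\dot N_t\le-\frac1{2000}\Big(N_t-\sum_{v\in S_0}z_t(v)\Big).
\end{equation}
If $S_0=\emptyset$ we are done, so assume that $d<2\log n$. By \eqref{N2} and Lemma \ref{gnp}(b), we have $N_t\le2Kn^{1/100}$ from some time $O(\log n)$ onwards. We consider only such times.

Fix $v\in S_0$. Let $\pi(u)=d^{-j/2}$ if $u$ is at distance $j\in[1,\ell]$ from $v$, and $\pi(u)=0$ otherwise. By Lemma \ref{gnp}(c), a vertex $u$ with $\pi(u)>0$ lies outside $S_0$, and all of its neighbors but one are further from $v$ than it is. So $Q\pi(u)\le7d^{-1/2}\pi(u)$ for such $u$. Also $Q\pi(v)=d^{-1/2}q(v)$, and $Q\pi\le6d^{-\ell/2}\le n^{-1/20+o(1)}$ outside the ball. Let $a_t=\sum_u\pi(u)z_t(u)$. Then \eqref{z} gives
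\begin{align*}
\dot a_t&\le-a_t/2500+Kd^{-1/2}q(v)z_t(v)+n^{-0.03},\\
\dot z_t(v)&\le-q(v)z_t(v)/2+Kd^{-1/2}a_t.
\end{align*}
Since $z_t(v)\le K$, the first inequality shows that $a_t\le1$ from some time $t_1=O(\log n)$ onwards, uniformly in $v$. Adding the two and using $q(v)\le1/1000$,
\[
\dot a_t+\dot z_t(v)\le-\frac{q(v)}3\big(a_t+z_t(v)\big)+n^{-0.03}.
\]
As $q(v)\ge1/d$, we get $z_t(v)\le(K+1)e^{-2t^*q(v)}+3dn^{-0.03}$ for $t\ge t_1+6t^*$. By Lemma \ref{gnp}(b),(d), the sum of these bounds over $S_0$ is $o(1)$. Then \eqref{N2} gives $N_t=o(1)$ after a further time $O(\log n)$.
\end{proof}

\begin{Remark}\label{slow}
Join two copies of $K_m$ by an $(m/1000)$-regular bipartite graph. The result is a regular $0.999$-expander. Start with $+1$ on the first clique and $-1$ on the second. Take $K=4$ in \eqref{phi}, and let $\Phi$ be the sum of $\phi$ over the first clique. Then
\[
L\Phi\le-\Phi/2+m/1000+4\Phi(\Phi/m+1/1000)\le-\Phi/6\qquad\text{for }m/100\le\Phi\le m/20.
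\]
The jumps of $\Phi$ are bounded and occur at rate at most $m$, so w.h.p.\ it takes time $e^{\Omega(m)}$ to cross this interval. The same applies to the second clique, and so $\tau$ is exponentially large.
\end{Remark}

\subsection{Expanders -- Proof of Theorem \ref{th1}}
Recall that a unit of time corresponds to $(1\pm2\lambda)n$ interactions.

(a) If $s(\sigma_0)\ge1/2$, then Lemma \ref{break} and Lemma \ref{finish}(a), with the opinions exchanged if necessary, give consensus by time $T_++(1+\eps/3)\log n=(5/2+5\eps/6)\log n$. For a general start, Lemmas \ref{start} and \ref{ode}(a) first bring $s$ to $1/2$ within time $3\log n+T_\rho$. Each step fails with probability $n^{-\Omega(1)}$.

(b) By Lemmas \ref{place}(a) and \ref{ode}(b), each opinion is held by at least $n/5$ vertices at time $T_-$, except with probability $2\exp(-n^{\eps/5})$. Call $v$ \emph{idle} during an interval if no arrow $(u,v)$ rings in it. During the next $(1-\eps/4)\log n$ units of time the vertices are idle independently, each with probability at least $n^{-1+\eps/5}$. So, except with probability $2\exp(-n^{\eps/5}/5)$, both opinions are still present at time $(5/2-3\eps/4)\log n$.

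(c) For a random placement, apply Lemma \ref{place}(b) and then Lemma \ref{finish}(a). If the lead is at least $\eps n$, then Lemma \ref{finish}(a) applies directly.\qed

\subsection{$G_{n,p}$ -- Proof of Theorem \ref{th2}}
For (a), fix $\eps=1/20$ and apply Lemmas \ref{start}, \ref{ode}(a), \ref{break} and \ref{finish}(b) in turn. For (c), we may assume $\eps<1/10$, and we apply Lemmas \ref{place}(b) and \ref{finish}(b).

For (b), let $I$ be the number of vertices that are idle during $[0,t]$, where $t\le2t^*$. Let $p_t=p(1-e^{-t/np})\le t/n$. Averaging over both the graph and the arrows,
\begin{equation}\label{idle}
\E I=\E\sum_ve^{-tq(v)}=n(1-p_t)^{n-1}=(1+o(1))\exp\big(npe^{-t/np}-\omega\big).
\end{equation}
At $t=t^*/2$ the exponent is $\sqrt{\omega np}-\omega\ge\frac12\sqrt{\omega/np}\,\log n\to\infty$. Two given vertices are both idle with probability at most $(1-p_t)^{2(n-2)}$, so Chebyshev's inequality shows that $I\to\infty$ in probability. The placement is independent of the idle set, and so w.h.p.\ this set contains both opinions. Thus there is no consensus at time $t^*/2$. By Markov's inequality, w.h.p.\ the graph is such that this has conditional probability $1-o(1)$.\qed

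\begin{thebibliography}{99}
\bibitem{AAE} D. Angluin, J. Aspnes and D. Eisenstat, A simple population protocol for fast robust approximate majority, \emph{Distributed Computing} 21 (2008) 87--102.
\bibitem{BCN} L. Becchetti, A. Clementi, E. Natale, F. Pasquale and R. Silvestri, Plurality consensus in the gossip model, \emph{Proc. SODA} (2015) 371--390.
\bibitem{CGG} A. Clementi, M. Ghaffari, L. Gual\`a, E. Natale, F. Pasquale and G. Scornavacca, A tight analysis of the parallel undecided-state dynamics with two colors, \emph{Proc. MFCS} (2018).
\bibitem{CERRS} C. Cooper, R. Els\"asser, T. Radzik, N. Rivera and T. Shiraga, Fast consensus for voting on general expander graphs, \emph{Proc. DISC} (2015).
\bibitem{CMR} C. Cooper, F. Mallmann-Trenn, T. Radzik, N. Shimizu and T. Shiraga, Undecided state dynamics with many opinions, arXiv:2603.02636.
\bibitem{DN} R. Darling and J. Norris, Differential equation approximations for Markov chains, \emph{Probability Surveys} 5 (2008) 37--79.
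\bibitem{Fr} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Memoirs of the AMS} 195 (2008).
\bibitem{FP} A. Frieze and W. Pegden, The Moran process on a random graph, arXiv preprint (2024).
\bibitem{vdG} S. van de Geer, Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes, \emph{Annals of Statistics} 23 (1995) 1779--1801.
\bibitem{HS} B. Helffer and J. Sj\"ostrand, On the correlation for Kac-like models in the convex case, \emph{Journal of Statistical Physics} 74 (1994) 349--409.
\bibitem{LR} J. Lei and A. Rinaldo, Consistency of spectral clustering in stochastic block models, \emph{Annals of Statistics} 43 (2015) 215--237.
\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics}, Cambridge University Press (1989) 148--188.
\bibitem{MNRS} G. Mertzios, S. Nikoletseas, C. Raptopoulos and P. Spirakis, Determining majority in networks with local interactions and very small local memory, \emph{Distributed Computing} 30 (2017) 1--16.
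\bibitem{PVV} E. Perron, D. Vasudevan and M. Vojnovi\'c, Using three states for binary consensus on complete graphs, \emph{Proc. INFOCOM} (2009).
\bibitem{RSSV} J. Rybicki, J. Solnerzik, O. Stietel and R. Vacus, Space-efficient population protocols for exact majority on general graphs, arXiv:2508.11384.
\bibitem{SS} N. Shimizu and T. Shiraga, Quasi-majority functional voting on expander graphs, \emph{Proc. ICALP} (2020).
\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{gnp}}\label{app}
(a) For $np\ge\log n$, w.h.p.\ $A-\E A$ has operator norm $O(\sqrt{np})$; see \cite[Theorem 5.2]{LR}. As $\E A=p(J-\mathrm{Id})$, the norm of $Q-J/n$ is $O((np)^{-1/2})=o(1)$. By the Chernoff bound, some degree exceeds $6np$ with probability at most $n(e/6)^{6np}=o(1)$.

\medskip\noindent(b) For $m\ge n-\log n$, Markov's inequality applied to $1000^{-\mathrm{Bin}(m,p)}$ gives
\begin{equation}\label{low}
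\Pr(\mathrm{Bin}(m,p)\le np/1000)\le1000^{np/1000}e^{-0.999mp}\le e^{-0.992np}\le n^{-0.992}.
\end{equation}
So $\E|S_0|\le n^{0.008}$, and $\E|S_0|=o(1)$ if $np\ge2\log n$. Both claims follow from Markov's inequality.

\medskip\noindent(c) By (b) we may assume that $np<2\log n$. Since $(np)^\ell\le n^{1/10}$, the probability that (c) fails is at most
\[
\sum_{j=1}^{\ell}n^{j+1}p^j\,n^{-1.984}+\sum_{j=3}^{2\ell+1}jn^jp^j\,n^{-0.992}\le n^{1.1-1.984+o(1)}+n^{0.2-0.992+o(1)}=o(1).
\]
{\bf Explanation:} the first sum counts paths with $j$ edges and both ends in $S_0$. If the ball about $v$ is not a tree, then there is a path from $v$ with $j\le2\ell+1$ vertices whose last vertex has a second neighbor on the path. The second sum counts these. In both sums we apply \eqref{low} to the edges joining each specified member of $S_0$ to the vertices off the path.

\medskip\noindent(d) The calculation in \eqref{idle}, with $t=2t^*$, shows that the sum has expectation
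\[
(1+o(1))\exp\left(\frac{\omega^2}{np}-\omega\right)=(1+o(1))\exp\left(-\frac{\omega\log n}{\omega+\log n}\right)=o(1).
\]
Markov's inequality completes the proof.\qed

\end{document}
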